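# Lipschitz stability from 2d+1 measurements with polylogarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an analytic inverse problem with $d$ unknowns that is Lipschitz stable, with constant $C$, when the full data are available. We show that $2d+1$ scalar measurements of norm at most one give Lipschitz stability with constant $C$ times a power of $\log C$. This follows from an explicit tail bound for the stability constant of any $m\ge 2d+1$ independent random measurements. For Hilbert-valued data, the optimal number of measurements preserving all data distances up to a fixed factor is of order $d\log\log C$. Without any injectivity assumption, $2d+1$ random measurements almost surely inherit every stability estimate of the full problem. We apply these results to impedance tomography and inverse scattering.

## 1. Background and results

### 1.1 Previous results

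Let $W$ be a real normed space of dimension $d\ge1$, let $K\subset W$ be compact with at least two points, and let $Y$ be a real Banach space. For a $Y$-valued forward map $F$ defined near $K$, write $\Delta(x,y)=F(x)-F(y)$. Full-data Lipschitz stability means
$$\|x-y\|\le C\|\Delta(x,y)\|,\qquad x,y\in K.\tag{S}$$

The main theorem of Alberti and Santacesaria [1] concerns $F\in C^1$ and convex $K$. It shows that (S) holds for $Q_NF$, with constant $2C$, when $Q_N$ is a sufficiently accurate approximation of the identity. The number of measurements depends on $C$. For electrical impedance tomography (EIT) on the disc, the theorem uses about $C^2$ currents and $C^4$ scalars, and $C$ can be exponentially large in $d$.

The strongest later and related results are the following.

* The theorem was extended to manifolds in [2]. Cârstea [5] derived Hölder stability from uniqueness for analytic problems, with a non-explicit number of measurements.
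* Extending Sontag [7], Alberti, Poletti, Sanna and Santacesaria [3] proved that $2d+1$ random measurements give uniqueness for analytic problems. They ask for Hölder estimates with deterministic constants and exponents that hold with probability $1-\varepsilon$.
* Alberti, Sanna and Santacesaria [4] proved almost sure Lipschitz stability from $2d+1$ Gaussian measurements, for $C^2$ problems under rank conditions. In several cases a single experiment suffices; see also Harrach [6] for uniqueness. The constants in [4] are not estimated, and bounding their law is listed as open in [4, §1.4].
* Random embeddings of manifolds [8] use about $d\log(\mathrm{volume}^{1/d}/\mathrm{reach})$ measurements. Zhang and Kileel [9] developed a sketching theory for images of polynomial maps, with logarithmic dependence on the degree.

Thus, for inverse problems, one had either a controlled constant with very many measurements, or $2d+1$ measurements with an uncontrolled constant. We control both.

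### 1.2 Setting

We assume that there are $L,\rho>0$ and, for each $a\in K$, $j$-linear maps $F_{a,j}:W^j\to Y$ such that
$$F(a+h)=F(a)+\sum_{j\ge1}F_{a,j}(h,\dots,h)\quad(\|h\|<\rho),\qquad \|F_{a,j}\|\le L\rho^{1-j}.\tag{A}$$
By compactness, every map that is real analytic near $K$ satisfies (A). This includes all three examples in [1]. We do not assume that $K$ is convex. Put
$$b=2+16\,\frac{\operatorname{diam}K}{\rho},\qquad \kappa=3+CL .$$
For EIT, $L$ and $b$ are bounded independently of $W$ (§7).

A *measurement* is a bounded real-linear map $\ell$ from $Y$ to $\mathbb R$ or $\mathbb C$. For a random measurement we assume that each $\ell(v)$ is a random variable. Given $\ell_1,\dots,\ell_m$, let $C_m\in(0,\infty]$ be the best constant in
$$\|x-y\|\le C_m\max_{i\le m}|\ell_i(\Delta(x,y))|,\qquad x,y\in K,$$
with $C_m=\infty$ if there is none. For $m>2d$ put $\theta=2d/(m-2d)$. The letter $c$ denotes positive constants, absolute unless stated otherwise.

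### 1.3 New results

**Theorem 1.** Assume (A) and (S). There are $\ell_1,\dots,\ell_{2d+1}$ in the unit ball of $Y^*$ such that
$$C_{2d+1}\le C\,\big[c\,b\,(\log\kappa+d\log(bd))\big]^{4d}.$$

For example, if $C\le e^{O(d)}$ and $L,b$ are bounded, the constant is $e^{O(d\log d)}$. Applying Theorem 1 to $Q_NF$ compresses the data of [1] to $2d+1$ numbers.

The mismodelling estimate of [1] also carries over. If $F$ is $L_F$-Lipschitz on a set containing $K$, the triangle inequality gives, on that set,
$$\|x-y\|\le C_m\max_i|\ell_i(\Delta(x,y))|+(1+C_mL_F)\big(\operatorname{dist}(x,K)+\operatorname{dist}(y,K)\big).$$

Theorem 1 follows from a bound that applies to any measurement distribution, including those imposed by the physics.

**Theorem 2 (law of the stability constant).** Assume (A). Let $\ell_1,\dots,\ell_m$, $m\ge2d+1$, be independent copies of a random measurement $\ell$ with $\|\ell\|\le1$. Set
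$$p(t)=\sup_{x\ne y\in K}\mathbb P\big(|\ell(\Delta(x,y))|\le t\|x-y\|\big).$$
For every integer $k\ge1$ and every $t\ge2^{1-k}L$,
$$\mathbb P(C_m>1/t)\le(62\,bk)^{2d}\,\big(11\,p(5t)\big)^{m-2d}.\tag{1}$$

**Corollary 3.** Suppose also that $p(t)\le(Bt)^\alpha$ for all $t>0$, where $0<\alpha\le1$. Let $s\ge2$ and $\vartheta=\theta/\alpha$. With probability at least $1-s^{-(m-2d)}$,
$$C_m\le5B(11s)^{1/\alpha}(62\,bk)^{\vartheta},\qquad k\le c\big(\log(2+BL)+\alpha^{-1}\log s+\vartheta\log(b+\vartheta)\big).$$

A direct net argument would produce a power of $L/t$ where (1) has $k\approx\log(L/t)$. It would also require $\alpha m>2d$, whereas Corollary 3 requires only $m>2d$.

**Theorem 4 (no loss).** Assume (A) and (S), with $Y$ a Hilbert space. Let $\varepsilon,\delta\in(0,1)$ and
$$m\ge c\,\varepsilon^{-2}\big(d\log(b\log\kappa)+\log(2/\delta)\big).$$
There is a bounded linear map $G:Y\to\mathbb R^m$ such that
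$$(1-\varepsilon)\|\Delta(x,y)\|\le|G\Delta(x,y)|\le(1+\varepsilon)\|\Delta(x,y)\|,\qquad x,y\in K.\tag{2}$$
If $Y$ is finite dimensional, of any dimension, a matrix with independent $N(0,1/m)$ entries satisfies (2) with probability at least $1-\delta$.

For $\varepsilon=1/2$ and bounded $L,b$, this gives the constant $2C$ of [1] with $O(d\log\log C)$ measurements. Here $G$ is normalised by the upper bound in (2), not by its operator norm.

**Theorem 5 (every stability estimate is inherited).** Let $M$ be a $d$-dimensional real-analytic manifold, $K\subset M$ compact, and $F:M\to Y$ real analytic. Let $\ell_i$ be independent copies of a random measurement with $\mathbb P(\ell(v)=0)=0$ for all $v\ne0$. There is an almost surely finite random variable $\Lambda$ such that
$$\|\Delta(x,y)\|\le\Lambda\max_{i\le2d+1}|\ell_i(\Delta(x,y))|,\qquad x,y\in K .$$

Neither $F$ nor its differential is assumed injective. In particular, a full-data Hölder estimate, such as those of [5], holds for $2d+1$ random measurements with the *same* exponent. Taking quantiles of $\Lambda$ answers the question of [3] for compact subsets of analytic manifolds.

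**Theorem 6 (sharpness).** Let $K$ be the Euclidean unit ball of $\mathbb R^d$.

(a) There is a polynomial $F:\mathbb R^d\to\mathbb R^{2d+1}$ satisfying (S) such that no $2d$ real linear functionals separate the points of $F(K)$.

(b) For arbitrarily large $\kappa$ there is a Hilbert-valued $F$ satisfying (A) and (S), with $b=34$, that has both of the following properties.

* Any $m$ functionals in the unit ball of $Y^*$ have $C_m\ge c_d\,m^{-1/2}\,C(\log\kappa)^{d/4}$.
* Any map $F(K)\to\mathbb R^m$ with bi-Lipschitz distortion at most $\Theta$, linear or not, has
$$m\ge \frac{d\log(\frac13\log\kappa)}{2\log(1+4\Theta)}.$$

(c) For $d=1$ and every $m$, there is a $C^1$ map satisfying (S) for which any $m$ real functionals have $C_m=\infty$.

So the number $2d+1$ in Theorem 1 is optimal, and its exponent $4d$ is optimal up to a factor of 16. The count in Theorem 4 has the optimal order for fixed $\varepsilon,\delta$ and $b=34$. Part (c) shows that some regularity beyond the $C^1$ hypothesis of [1] is necessary.

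Our measurements are independent of one another. We do not quantify the single-experiment results of [4, 6].

## 2. Two lemmas

We use **Warren's theorem** [11]: $T\ge n$ real polynomials of degree at most $D\ge1$ on $\mathbb R^n$ take at most $(4eDT/n)^n$ sign patterns in $\{-1,+1\}^T$.

The first lemma combines this with Vapnik–Chervonenkis double sampling. The use of a long second sample, which gives the exact exponent $m-n$, is as in Komlós, Pach and Woeginger [12].

**Lemma 7.** Let $q_1,q_2,\dots$ be i.i.d. random real polynomials of degree at most $D$ on $\mathbb R^n$. Let $S\subset\mathbb R^n$ be countable, and suppose that $\mathbb P(q_1(z)\le0)\le p$ for all $z\in S$. For $m>n$,
$$\mathbb P\big(\exists z\in S:\ q_i(z)\le0\text{ for all }i\le m\big)\le2\,(8eDm/n)^n(4p)^{m-n}.$$

*Proof.* We may assume $p>0$. Call the event $E$. Put $T=m+\lfloor m/(2p)\rfloor$ and $I(z)=\{i\le T:q_i(z)\le0\}$. Let $E'$ be the event that some $z\in S$ satisfies $I(z)\supset\{1,\dots,m\}$ and $|I(z)|\le2m$.

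Condition on $q_1,\dots,q_m$ in $E$, and take the first witness $z$ in an enumeration of $S$. The expected number of indices $i>m$ in $I(z)$ is at most $m/2$. By Markov's inequality, $\mathbb P(E')\ge\mathbb P(E)/2$.

For fixed $q_1,\dots,q_T$ there are at most $(4eDT/n)^n$ distinct sets $I(z)$. To see this, choose one $z$ for each set and apply Warren's theorem to the polynomials $q_i-\eta$, with $\eta>0$ small.

Now permute the $T$ polynomials uniformly at random, which preserves their joint law. A given set of at most $2m$ indices covers the first $m$ positions with probability at most $(2m/T)^m$. Hence
$$\mathbb P(E')\le(4eDT/n)^n(2m/T)^m=(8eDm/n)^n(2m/T)^{m-n}.$$
Finally, $T\ge m/(2p)$. ∎

**Lemma 8.** Assume (A). The pairs $x\ne y$ in $K$ can be partitioned into at most $d\,b^{2d}$ cells with the following property. For each cell $S$ there are a Euclidean norm $|\cdot|_S$ on $W$ and polynomial maps $P_{S,k}:W\times W\to Y$ of degree at most $k$, for $k\ge1$, such that on $S$
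$$\|x-y\|\le|x-y|_S\le2\|x-y\|,\qquad\|\Delta(x,y)-P_{S,k}(x,y)\|\le2^{1-k}L\|x-y\|.$$
For fixed $k$, all the $P_{S,k}$ take values in one subspace $E_k\subset Y$ with $\dim E_k\le(2bk)^d$.

*Proof.* Take a maximal set $\mathcal A\subset K$ with mutual distances greater than $\rho/8$. Comparing volumes gives $|\mathcal A|\le b^d$. For $x\in K$ choose $a(x)\in\mathcal A$ within distance $\rho/8$ of $x$.

Let $T_{a,k}$ be the Taylor polynomial of $F$ at $a$ of degree $k$. Let $E_k$ be the span of the coefficients of all $T_{a,k}$, $a\in\mathcal A$. Then $\dim E_k\le b^d(k+1)^d\le(2bk)^d$.

Given $(x,y)$, put $a=a(x)$. Put $a'=a$ if $\|x-y\|\le\rho/8$, and $a'=a(y)$ otherwise. We approximate $\Delta(x,y)$ by $T_{a,k}(x)-T_{a',k}(y)$.

In the first case both points are within $\rho/4$ of $a$. By multilinearity and $j\le2^{j-1}$, the error is at most
$$L\|x-y\|\sum_{j>k}j\,4^{1-j}\le2^{1-k}L\|x-y\|.$$
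In the second case it is at most
$$2L\rho\sum_{j>k}8^{-j}\le\tfrac{16}{7}8^{-k}L\|x-y\|\le2^{1-k}L\|x-y\|.$$

By John's theorem there is a Euclidean norm with $|h|\le\|h\|\le\sqrt d\,|h|$. Define the integer $i$ by $2^i\le\|x-y\|/|x-y|<2^{i+1}$. It takes at most $1+\frac12\log_2d\le d$ values. The cells are the sets on which $(a,a',i)$ is constant, and $|\cdot|_S=2^{i+1}|\cdot|$. ∎

## 3. Proofs of Theorem 2, Corollary 3 and Theorem 1

**Proof of Theorem 2.** The event $C_m>1/t$ means that some pair $x\ne y$ has $\max_i|\ell_i(\Delta(x,y))|<t\|x-y\|$. By continuity we may restrict to a fixed countable dense set of pairs. For each cell $S$ define
$$q_i(x,y)=|\ell_i(P_{S,k}(x,y))|^2-4t^2|x-y|_S^2 .$$
These are i.i.d. real polynomials of degree at most $2k$ in $2d$ variables. Since $\|\ell_i\|\le1$ and $2^{1-k}L\le t$, Lemma 8 gives, on $S$,
$$|\ell_i(\Delta)|<t\|x-y\|\ \Longrightarrow\ q_i\le0\ \Longrightarrow\ |\ell_i(\Delta)|\le5t\|x-y\|.$$
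Apply Lemma 7 with $p=p(5t)$ and sum over the cells:
$$\mathbb P(C_m>1/t)\le2d\,b^{2d}(16ek)^{2d}\Big(\frac m{2d}\Big)^{2d}(4p(5t))^{m-2d}.$$
Now use $2d\le2^d$, $16e\sqrt2<62$, $(m/2d)^{2d}\le e^{m-2d}$ and $4e<11$. ∎

We need one elementary implication. For $A\ge0$, $\vartheta>0$ and $\beta\ge1$,
$$k\ge2A+2\vartheta\log_2\big(2\beta(1+\vartheta)\big)\quad\Longrightarrow\quad 2^k\ge2^A(\beta k)^\vartheta .\tag{3}$$
It follows from $\log_2(k/2\vartheta)\le k/2\vartheta$.

**Proof of Corollary 3.** Take
$$A=\log_2(2+10BL)+\alpha^{-1}\log_2(11s),\qquad\beta=62b,$$
and let $k$ be the least integer allowed in (3). It obeys the stated bound. Put $1/t=5B(11s)^{1/\alpha}(62bk)^\vartheta$. Then $t\ge2^{1-k}L$ by (3), and $11p(5t)\le s^{-1}(62bk)^{-\theta}$. Substitute this in (1). ∎

**Proof of Theorem 1.** By (3) there is a positive integer $k\le c(\log\kappa+d\log(bd))$ with $2^{k-1}\ge\kappa(43bk)^{4d}$. Put
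$$1/t=C(43bk)^{4d},$$
so that $2^{1-k}L\le t$. Let $R=\dim E_k\le(2bk)^d$.

By Auerbach's lemma and the Hahn–Banach theorem, there are unit functionals $\lambda_1,\dots,\lambda_R\in Y^*$ with $\|v\|\le R\max_j|\lambda_j(v)|$ for all $v\in E_k$. By (S) and Lemma 8,
$$C^{-1}\|x-y\|\le\|\Delta\|\le R\max_j|\lambda_j(\Delta)|+(R+1)t\|x-y\|.$$
Since $(R+1)t\le1/(2C)$, we obtain $\max_j|\lambda_j(\Delta)|\ge\|x-y\|/(2CR)$.

Let $\ell=R^{-1}\sum_ju_j\lambda_j$, with $u_j$ independent and uniform on $[-1,1]$. Then $\|\ell\|\le1$. Fix $x\neq y$ and condition on all the $u_j$ except one for which $|\lambda_j(\Delta)|$ is maximal. Then $\ell(\Delta)$ is uniform on an interval of length at least $\|x-y\|/(CR^2)$. Hence $p(r)\le2CR^2r$ for all $r>0$.

By (1) with $m=2d+1$,
$$\mathbb P(C_{2d+1}>1/t)\le110\,Ct\,R^2(62bk)^{2d}\le110\Big(\frac{124}{43^2}\Big)^{2d}<\frac12 .$$
So some choice of the functionals has $C_{2d+1}\le1/t$. ∎

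## 4. Proof of Theorem 4

First let $Y$ be finite dimensional. For a set $\Sigma$ of unit vectors put $w(\Sigma)=\mathbb E\sup_{v\in\Sigma}|\langle g,v\rangle|$, where $g$ is standard Gaussian. We use two standard facts [13, Chapters 8–9].

* *Dudley's inequality:* $w(\Sigma)\le1+c\int_0^2\sqrt{\log J(\eta)}\,d\eta$, where $J(\eta)$ is the largest size of an $\eta$-separated subset of $\Sigma$.
* *Matrix deviation:* with probability at least $1-2e^{-u^2}$, the Gaussian matrix $G$ satisfies $\sup_{v\in\Sigma}\big||Gv|-1\big|\le c(w(\Sigma)+u)/\sqrt m$.

**Step 1: polynomial maps.** Let $P:\mathbb R^n\to Y$ be a nonzero polynomial map of degree at most $k$, and let $\Sigma_P=\{P(z)/\|P(z)\|:P(z)\ne0\}$. We claim that
$$w(\Sigma_P)\le c\sqrt{n\log(2k)}.\tag{4}$$
Bounds of this kind appear in [9]. We include a short proof.

Take $J$ points of $\Sigma_P$ that are $\eta$-separated, with $\eta\le2$. A Gaussian hyperplane through the origin strictly separates a given pair with probability at least $\eta/\pi$. Put $T=n+\lfloor(2\pi/\eta)\log J\rfloor$, so that $\binom J2e^{-T\eta/\pi}<1$. Then there are $g_1,\dots,g_T$ for which the polynomials $\langle g_i,P\rangle$ take at least $J$ distinct strict sign patterns.

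By Warren's theorem, $\mu=J^{1/n}$ satisfies
$$\mu\le4ek\big(1+(2\pi/\eta)\log\mu\big)\le91k\sqrt\mu/\eta .$$
Thus $J\le(91k/\eta)^{2n}$, and Dudley's inequality gives (4).

**Step 2: summing the Taylor series.** Fix a cell $S$, write $P_k=P_{S,k}$, and put $k_0=\lceil\log_2(2\kappa)\rceil$. By (S) and Lemma 8, $\|\Delta-P_k\|\le2^{k_0-k}\|\Delta\|$ on $S$.

Set $D_0=P_{k_0}$ and $D_j=P_{k_0+j}-P_{k_0+j-1}$ for $j\ge1$. On $S$ we have
$$\Delta=\sum_{j\ge0}D_j,\qquad\|D_j\|\le4\cdot2^{-j}\|\Delta\|.$$
Therefore $\Sigma_S=\{\Delta/\|\Delta\|:(x,y)\in S\}$ satisfies
$$w(\Sigma_S)\le c\sum_{j\ge0}2^{-j}\sqrt{d\log(2k_0+2j)}\le c\sqrt{d\log(2\log\kappa)} .$$
Apply the deviation inequality to each cell with $u^2=\log(2d\,b^{2d}/\delta)$. A union bound proves (2).

**Step 3: infinite-dimensional $Y$.** Choose $k$ with $2^{1-k}\kappa\le\varepsilon/2$, and let $\Pi$ be the orthogonal projection onto $E_k$. By Lemma 8,
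$$(1-\varepsilon/2)\|\Delta\|\le\|\Pi\Delta\|\le\|\Delta\|.$$
The map $\Pi F$ satisfies (A), and (S) with constant $2C$. Apply the finite-dimensional result to it with $\varepsilon/2$. ∎

## 5. Proof of Theorem 5

The analogous statement for generic projections of semialgebraic subsets of $\mathbb R^N$ is due to Birbrair, Fernandes and Jelonek [10]. Here we must handle Banach-valued maps and prescribed measurements.

We use Hironaka's theorem in the following form [14, §4]. If $f\not\equiv0$ is analytic on a ball $U\subset\mathbb R^n$, there is a proper surjective analytic map $\pi:\widetilde U\to U$, from an $n$-dimensional analytic manifold, such that $f\circ\pi$ is locally a monomial times a nonvanishing analytic function.

**Lemma 9.** Let $\Phi$ be an analytic $Y$-valued map near $0\in\mathbb R^n$. There are a neighbourhood $V$ of $0$, finitely many analytic maps $H_\nu:O_\nu\to Y\setminus\{0\}$ on open sets $O_\nu\subset\mathbb R^n$, and compact sets $Z_\nu\subset O_\nu$, such that every nonzero element of $\Phi(V)$ is a scalar multiple of an element of some $H_\nu(Z_\nu)$.

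*Proof.* The ring of analytic germs at $0$ is Noetherian. So the ideal generated by all $\lambda\circ\Phi$, $\lambda\in Y^*$, is generated by finitely many of them, say $\lambda_1\circ\Phi,\dots,\lambda_r\circ\Phi$. Put $f=\sum_i(\lambda_i\circ\Phi)^2$. For large integers $j$, the sets
$$\{\lambda\in Y^*:\ |\lambda(\Phi(z))|\le j\sqrt{f(z)}\ \text{ for all }|z|<1/j\}$$
are closed, convex and symmetric, and their union is $Y^*$. By Baire's theorem, one of them contains a ball about $0$. Hence $\|\Phi\|\asymp\sqrt f$ on a ball $U$ about $0$.

If $f\equiv0$, there is nothing to prove. Otherwise take $\pi$ as above. In suitable coordinates $w$ centred at any point of $\widetilde U$, we have $f\circ\pi\asymp w^{2\beta}$. The exponents are even because $f\ge0$. Thus $\|\Phi(\pi(w))\|\asymp|w^\beta|$.

The upper bound shows that $\partial_{w_i}^j(\Phi\circ\pi)=0$ on $\{w_i=0\}$ for $j<\beta_i$. So the power series of $\Phi\circ\pi$ is divisible by $w^\beta$, that is, $\Phi\circ\pi=w^\beta H$ with $H$ analytic near $0$. By the lower bound and continuity, $H$ does not vanish there.

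Let $V\subset U$ be a closed ball about $0$. The compact set $\pi^{-1}(V)$ is covered by finitely many compact coordinate neighbourhoods of this kind, which proves the lemma. ∎

The next lemma is a dimension count in the spirit of [7, 3].

**Lemma 10.** Let $O$ be a second-countable $n$-dimensional analytic manifold, and let $H:O\to Y\setminus\{0\}$ be analytic. With $\ell_i$ as in Theorem 5, almost surely $\ell_1\circ H,\dots,\ell_{n+1}\circ H$ have no common zero.

*Proof.* The event is measurable, since $O$ is a countable union of compact sets and a minimum over a compact set is an infimum over a countable dense subset. We may assume $O$ connected, and we argue by induction on $n$. The case $n=0$ is the hypothesis on $\ell$.

For $n\ge1$, almost surely $\phi=|\ell_1\circ H|^2\not\equiv0$. Every zero of $\phi$ then has finite order. So the zero set lies in countably many analytic hypersurfaces, given in charts by $\{\partial^\gamma\phi=0,\ \nabla\partial^\gamma\phi\ne0\}$. Condition on $\ell_1$ and apply the induction hypothesis to $\ell_2,\dots,\ell_{n+1}$ on each hypersurface. ∎

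To prove Theorem 5, apply Lemma 9 to $\Phi=\Delta$ in charts of $M\times M$, so that $n=2d$. Cover $K\times K$ by finitely many of the resulting neighbourhoods. By Lemma 10, almost surely each continuous function
$$\max_{i\le2d+1}|\ell_i(H_\nu)|\big/\|H_\nu\|$$
has a positive minimum on $Z_\nu$. Let $1/\Lambda$ be the least of these finitely many minima. The estimate follows by homogeneity. ∎

## 6. Proof of Theorem 6

**(a)** Take a finite $\frac1{10}$-net of the unit sphere of $\mathbb R^{2d+1}$. For each net point $u$, choose an orthogonal matrix $R_u$ with $R_ue_{2d+1}=u$. Choose pairwise disjoint closed balls in $K$, of a common radius $r$, with centres $a_u$ and $a'_u$. Choose a smooth map $F_0$ such that
$$F_0(a_u+rs)=R_u(s,0,1),\qquad F_0(a_u'+rs')=R_u(0,-s',0)$$
for all $s,s'\in\mathbb R^d$ with $|s|,|s'|\le1$.

By Whitney's theorem, embeddings of $K$ in $\mathbb R^{2d+1}$ are dense among smooth maps, and they form a $C^1$-open set [15, Chapter 2]. Since polynomials are $C^1$-dense, there is a polynomial embedding $F$ with $\sup_K|F-F_0|\le\frac1{10}$. It satisfies (S).

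Any $2d$ real functionals annihilate some unit vector $v$. Choose a net point $u$ within $\frac1{10}$ of $v$, and write $R_u^{-1}v=(v',v'')\in\mathbb R^{2d}\times\mathbb R$. Then $v''>0$ and $|v'|/v''\le\frac19$. For $z=(s,s')$ in the unit ball of $\mathbb R^{2d}$,
$$R_u^{-1}\Delta(a_u+rs,\,a_u'+rs')=\big(z+e'(z),\,1+e''(z)\big),\qquad|(e',e'')|\le\tfrac15 .$$
The map $z\mapsto(1+e''(z))v'/v''-e'(z)$ sends this ball into itself. By Brouwer's theorem it has a fixed point. At that point $\Delta$ is a nonzero multiple of $v$, so the functionals fail to separate $F(K)$.

**(b)** Let $Y$ be the $L^2$ space of the standard Gaussian measure on $\mathbb R^d$. For $a\ge1$ put
$$F(x)(\xi)=\cos(a\,x\cdot\xi)+\sin(a\,x\cdot\xi).$$
Then
$$\langle F(x),F(y)\rangle=e^{-a^2|x-y|^2/2},\qquad\|\Delta\|^2=2-2e^{-a^2|x-y|^2/2}\ge\tfrac14|x-y|^2\quad\text{on }K.$$
So (S) holds with $C=2$.

By Hölder's inequality and $\mathbb E\xi_1^{2j}\le2^jj!$,
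$$\|F_{x,j}\|\le\sqrt2\,\big((2a^2)^j/j!\big)^{1/2}\le\sqrt2\,e^{a^2}.$$
So (A) holds with $\rho=1$ and $L=\sqrt2e^{a^2}$. This gives $b=34$ and $a^2\le\log\kappa\le3a^2$.

Consider the operator $U:Y\to L^2(K)$ given by $Uv=\langle F(\cdot),v\rangle$. The kernel of $UU^*$ is $e^{-a^2|x-y|^2/2}$, so Schur's test gives $\|U\|^2\le(2\pi)^{d/2}a^{-d}$. If $\|\ell_i\|\le1$ and $C_m<\infty$, then
$$\iint_{K^2}|x-y|^2\le C_m^2\sum_{i\le m}\iint_{K^2}|\ell_i(\Delta)|^2\le4m\,C_m^2\,|K|\,(2\pi)^{d/2}a^{-d}.$$
This proves the first assertion.

A maximal $1/a$-separated subset of $K$ has at least $a^d$ points. The mutual distances of their images under $F$ lie in $[\sqrt{2-2e^{-1/2}},\sqrt2]$, so they agree within a factor of 2. After applying a map of distortion at most $\Theta$, they agree within a factor of $2\Theta$. Comparing volumes in $\mathbb R^m$ gives $a^d\le(1+4\Theta)^m$, which proves the second assertion.

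**(c)** Compose Hilbert's space-filling curve with a homeomorphism from the $m$-cube to the closed upper unit hemisphere of $\mathbb R^{m+1}$. This gives a continuous surjection $\phi$ from $[-1,1]$ onto the hemisphere that maps no nontrivial interval into the equator.

Let $F(x)=\int_0^x\phi$. Its last coordinate is strictly increasing and $|F'|=1$, so $F$ is a $C^1$ embedding and satisfies (S). Any $m$ real functionals annihilate some $\phi(x_0)=F'(x_0)$. Hence $C_m=\infty$. ∎

## 7. Applications

We treat the Gaussian boundary measurements and the far-field samples considered in [3].

### 7.1 Electrical impedance tomography

Let $\Omega$ be a bounded connected Lipschitz domain, and let $\mathcal N_\sigma$ be the Neumann-to-Dirichlet map on the mean-zero space $L^2_\diamond(\partial\Omega)$. Let $W\subset L^\infty(\Omega)$ have dimension $d$, and put $K=\{\sigma\in W:\lambda^{-1}\le\sigma\le\lambda\}$. As in [1], assume (S) for $F(\sigma)=\mathcal N_\sigma$ in the operator norm. We take $C\ge2$.

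Let $P_N$ be the projection onto the first $N$ vectors of an orthonormal basis $(e_j)$. By [1, §4.1] we can fix $N$ such that
$$\|\sigma_1-\sigma_2\|_\infty\le2C\|P_N(\mathcal N_{\sigma_1}-\mathcal N_{\sigma_2})P_N\|\quad\text{on }K.\tag{5}$$
Let $\Gamma e_j=\gamma_je_j$, where $\gamma_1\ge\gamma_2\ge\dots\ge0$, $\sum_j\gamma_j=1$ and $\gamma_N>0$.

**Theorem 11.** Let $g_i,h_i$, $i\le m$, be independent centred Gaussian vectors with covariance $\Gamma$, where $m\ge2d+1$. For $s\ge2$, with probability at least $1-s^{-(m-2d)}$, all $\sigma_1,\sigma_2\in K$ satisfy
$$\|\sigma_1-\sigma_2\|_\infty\le\frac{c\,s^2C}{\gamma_N}\Big[c\log\frac{sC}{\gamma_N}+c\,\theta\log(2+\theta)\Big]^{2\theta}\max_{i\le m}\big|\langle(\mathcal N_{\sigma_1}-\mathcal N_{\sigma_2})g_i,h_i\rangle\big|,$$
where $c=c(\Omega,\lambda)$. The same holds if each vector $g$ among the $g_i,h_i$ is replaced by $\tilde g=g/\max(1,\|g\|)$.

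On the disc, $N\le cC^2$ suffices in the trigonometric basis [1, Example 4]. Take $\Gamma=P_N/N$ and $s=2$. Then **$4d$ scalar measurements, with currents and test functions of norm at most one, give the constant $cC^3\log^2C$** with probability at least $1-4^{-d}$. In comparison, (5) uses $N^2\approx C^4$ scalars and yields the constant $2CN\approx C^3$ in the same maximum norm.

*Proof.* Give $\{u\in H^1(\Omega):\int_{\partial\Omega}u=0\}$ the norm $\|\nabla u\|_2$. Let $\mathcal J$ be the trace map, and define $A_\sigma$ by $\langle A_\sigma u,v\rangle=\int\sigma\nabla u\cdot\nabla v$. Then
$$\mathcal N_\sigma=\mathcal JA_\sigma^{-1}\mathcal J^*,\qquad\|A_{\sigma'}\|\le\|\sigma'\|_\infty,\qquad\|A_\sigma^{-1}\|\le\lambda\quad(\sigma\in K,\ \sigma'\in W).$$
The Neumann series gives (A) with $\rho=1/\lambda$ and $L=\|\mathcal J\|^2\lambda^2$. Hence $b\le2+16\lambda^2$.

Next we show that, whenever $\Gamma^{1/2}v\ne0$,
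$$\mathbb P\big(|\langle v,\tilde g\rangle|\le u\|\Gamma^{1/2}v\|\big)\le4u.\tag{6}$$
We may assume $u\le\frac12$. The variable $\xi=\langle v,g\rangle/\|\Gamma^{1/2}v\|$ is standard normal. We can write $g=\xi w+g'$, with $w$ deterministic, $g'$ independent of $\xi$, and $\|w\|^2+\mathbb E\|g'\|^2=1$. The event in (6) implies $|\xi|\le u(1+|\xi|+\|g'\|)$, hence $|\xi|\le2u(1+\|g'\|)$. Since $\mathbb P(|\xi|\le r)\le r$, (6) follows.

For $\sigma_1\ne\sigma_2$ put $T=\mathcal N_{\sigma_1}-\mathcal N_{\sigma_2}$ and $\tau=\|\Gamma^{1/2}T\Gamma^{1/2}\|$. By (5),
$$\tau\ge\gamma_N\|P_NTP_N\|\ge\gamma_N\|\sigma_1-\sigma_2\|_\infty/(2C).$$
By compactness there is a unit vector $e$ with $\|\Gamma^{1/2}T^*\Gamma^{1/2}e\|=\tau$. Applying (6) to $v=T^*\Gamma^{1/2}e$ shows that $\|\Gamma^{1/2}T\tilde g\|>u\tau$, except with probability at most $4u$. Applying (6) to $\tilde h$ with $v=T\tilde g$ then gives
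$$\mathbb P\big(|\langle T\tilde g,\tilde h\rangle|\le u^2\tau\big)\le8u.$$

So the measurement $\ell(T)=\langle T\tilde g,\tilde h\rangle$ has norm at most one and satisfies $p(t)\le(128\,Ct/\gamma_N)^{1/2}$. Corollary 3 with $\alpha=\frac12$ proves the estimate for $\tilde g_i,\tilde h_i$. Returning to $g_i,h_i$ can only increase the right-hand side. ∎

### 7.2 Inverse scattering

Fix a wave number $\omega>0$ and a ball $D\subset\mathbb R^3$. Let $K$ be a compact convex set of contrasts $q$ with $\operatorname{Im}q\ge0$, contained in a real $d$-dimensional subspace of $L^\infty(D;\mathbb C)$. Let $\mathcal G$ be the outgoing Helmholtz volume potential on $L^2(D)$.

By the Lippmann–Schwinger theory [17], $I-\omega^2\mathcal Gq$ is invertible. The far field at $\zeta=(\xi,\xi')\in S^2\times S^2$ is $u_q^\infty(\zeta)=\ell_\zeta(F(q))$, where
$$F(q)=\frac{\omega^2|D|}{4\pi}\,q\,(I-\omega^2\mathcal Gq)^{-1},\qquad\ell_\zeta(T)=\frac1{|D|}\int_De^{-i\omega\xi\cdot y}\,\big(Te^{i\omega\xi'\cdot(\cdot)}\big)(y)\,dy .$$
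Here $Y=\mathcal L(L^2(D))$ and $\|\ell_\zeta\|\le1$. The Neumann series gives (A), with $L,\rho$ depending only on $\omega$, $D$ and the suprema over $K$ of $\|q\|_\infty$ and $\|(I-\omega^2\mathcal Gq)^{-1}\|$.

Assume the full-data estimate $\|q_1-q_2\|_\infty\le C\sup|u^\infty_{q_1}-u^\infty_{q_2}|$ on $K$; see [1, §4.2].

**Theorem 12.** Sample the far field at $m\ge2d+1$ independent uniform points of $S^2\times S^2$. With probability at least $1-2^{-(m-2d)}$,
$$C_m\le C\,\kappa^{\,c\,[1+\theta\log(b(1+\theta)\log\kappa)]},\qquad c=c(\omega,D).$$
In particular, $m\ge2d\,(1+\log(b\log\kappa))$ samples give $C_m\le C\kappa^{c}$, with an exponent independent of $d$.

*Proof.* We use Cartan's estimate [16, Chapter I, Theorem 11]. Suppose $\varphi$ is holomorphic on $|z|\le2eR$, with $\varphi(0)=1$ and $|\varphi|<M_0$ there, and let $0<\eta<3e/2$. Then
$$|\varphi(z)|>\big(2\eta/(3e^3)\big)^{\log M_0}$$
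for all $|z|\le R$ outside discs whose radii sum to at most $4\eta R$.

For $q_1\ne q_2$ let $f=(u^\infty_{q_1}-u^\infty_{q_2})/\|q_1-q_2\|_\infty$, and choose $\zeta_0$ with $|f(\zeta_0)|\ge1/C$. By (A) and convexity, $f(\zeta)=\ell_\zeta(T)$ for some $T$ with $\|T\|\le L$.

Put $R=\sqrt2\pi$, the diameter of $S^2\times S^2$. Unit-speed geodesics from $\zeta_0$ are parametrised by sines and cosines. Along each of them, $f/f(\zeta_0)$ therefore extends to an entire function, of modulus less than $c_0\kappa$ on $|z|\le2eR$, where $c_0=c_0(\omega,D)\ge1$.

Put $\alpha=1/\log(c_0\kappa)$ and $\eta=\frac32e^3(Ct)^\alpha$. By Cartan's estimate, the set of $r\in[0,R]$ at which $|f|\le t$ along the geodesic has length at most $8\eta R$. This bound is trivial if $\eta\ge3e/2$.

Integrating in geodesic polar coordinates, whose Jacobian is bounded, gives $p(t)\le c_1(Ct)^\alpha$ with an absolute constant $c_1\ge1$. Thus Corollary 3 applies with $s=2$ and $B=Cc_1^{1/\alpha}\le C\kappa^c$. There we have $\vartheta\le c\,\theta\log\kappa$ and $\log(62bk)\le c\log(b(1+\theta)\log\kappa)$, which gives the stated bound. ∎

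## References

1. G. S. Alberti, M. Santacesaria, *Infinite-dimensional inverse problems with finite measurements*, Arch. Ration. Mech. Anal. 243 (2022); arXiv:1906.10028.
2. G. S. Alberti, Á. Arroyo, M. Santacesaria, *Inverse problems on low-dimensional manifolds*, Nonlinearity 36 (2023); arXiv:2009.00574.
3. G. S. Alberti, D. Poletti, S. Sanna, M. Santacesaria, *Analytic inverse problems with finitely many random measurements*, arXiv:2608.14324.
4. G. S. Alberti, S. Sanna, M. Santacesaria, *Inverse problems with a single random experiment*, arXiv:2612.13517.
5. C. I. Cârstea, *Hölder stability from exact uniqueness for finite-dimensional analytic inverse problems*, arXiv:2605.06354.
6. B. Harrach, *Identifying piecewise polynomial conductivities with a single boundary measurement*, arXiv:2612.09272.
7. E. D. Sontag, *For differential equations with r parameters, 2r+1 experiments are enough for identification*, J. Nonlinear Sci. 12 (2002).
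8. A. Eftekhari, M. B. Wakin, *New analysis of manifold embeddings and signal recovery from compressive measurements*, arXiv:1306.4748.
9. Y. Zhang, J. Kileel, *Covering number of real algebraic varieties and beyond: improved bounds and applications*, arXiv:2311.05116; *Norming sets for tensor and polynomial sketching*, arXiv:2506.05174.
10. L. Birbrair, A. Fernandes, Z. Jelonek, *On the extension of bi-Lipschitz mappings*, arXiv:2001.00753.
11. H. E. Warren, *Lower bounds for approximation by nonlinear manifolds*, Trans. Amer. Math. Soc. 133 (1968).
12. J. Komlós, J. Pach, G. Woeginger, *Almost tight bounds for ε-nets*, Discrete Comput. Geom. 7 (1992).
13. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
14. E. Bierstone, P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
15. M. W. Hirsch, *Differential Topology*, Springer, 1976.
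16. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, American Mathematical Society, 1980.
17. A. Kirsch, *An Introduction to the Mathematical Theory of Inverse Problems*, 2nd ed., Springer, 2011.
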